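# Contextual Games by Projection: A Short Proof of the c.GP-MW Regret Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the main guarantee for *contextual games*, the regret bound of Sessa, Bogunovic, Krause and Kamgarpour for c.GP-MW under adversarial contexts. The existing proof imports a self-normalized inequality in Hilbert space and a bound on posterior variances. We obtain what is needed from both by *one Gram–Schmidt orthogonalization* and a one-dimensional Gaussian integral. We also show that the published leading constant rests on an incorrect count of $\ell_1$-balls, and is false in high dimension. Our bound contains the actual number of balls. It implies the published inequality whenever the published count is valid, and gives the published rate in every fixed dimension.

## 1 Introduction

A driver choosing a route can check the weather first, but knows neither the other drivers' choices nor how congestion turns into delay. Sessa et al. [1] model such situations as contextual games. Their algorithm, c.GP-MW, estimates the unknown reward by kernel regression, groups nearby contexts into balls, and runs Multiplicative Weights (MW) on optimistic estimates inside each ball. Their main result [1, Theorem 1] says that it competes with the best Lipschitz policy, with only logarithmic dependence on the number of actions.

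Most of the difficulty of that result lies in the cited confidence bound for kernel regression on adaptively chosen points. Here we remove this difficulty by treating the reward function and the noise as a single vector. Each noisy reward is then an exact linear measurement of that vector, and regression is an orthogonal projection.

**Related work.** The proof in [1] combines the confidence bound of Abbasi-Yadkori [2], the variance bound of Srinivas et al. [3], an MW bound [4], Azuma's inequality, and the greedy net of Hazan and Megiddo [5]. It extends the analysis of GP-MW [6], and Maddux and Kamgarpour [7] follow the same route for constrained games. We keep the outer regret decomposition of [1] and the standard MW potential [4, 8].

The confidence bound has been proved by mixing over an infinite-dimensional Gaussian [2, 9] and by passing to the limit from finite dimensions [10]. Closest to us are Flynn and Reeb [11] and Kirschner et al. [12]. The former integrate over a $t$-dimensional Gaussian, convert the result into an ellipsoid in the function space, and optimize over it. The latter give a short Bayesian derivation for finite-dimensional linear models and remark on its extension to kernels. The radius in our Lemma 3 already appears in [11], and our supermartingale is a sequential likelihood mixture in the sense of [12].

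Our deterministic step is the hypercircle inequality of Golomb and Weinberger [13], applied to function and noise together, as in work on energy-bounded noise [14]. Its expansion in prediction errors is a form of the ridge regression identity of Zhdanov and Kalnishkan [15]. What we add is the observation that one orthogonalization supplies all these facts at once. No multivariate Gaussian, covariance operator, rank-one update formula or limiting argument is then needed.

**Contributions.**

- We prove the regret bound of c.GP-MW with the algorithm and parameters of [1]. Beyond elementary linear algebra and calculus, we use only Ville's inequality and Hoeffding's lemma.
- We show that the leading constant $2$ in [1, Theorem 1] cannot be kept, nor replaced by any other absolute constant. Our statement corrects this factor and leaves the other two terms unchanged.

## 2 Problem Setup

We fix a player $i$ with a set $\mathcal A^i$ of $K$ actions. In round $t$ the player sees a context $z_t\in\mathcal Z\subseteq[0,1]^c$ and draws an action $a_t$, while the opponents simultaneously choose $a_t^{-i}$. Write $x_t=(a_t,a_t^{-i},z_t)$, and let $\mathcal D$ be the set of all such triples. The reward is $r(x_t)$ for an unknown function $r:\mathcal D\to[0,1]$. The *contextual regret* is
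$$
R_c(T)=\max_{\pi:\mathcal Z\to\mathcal A^i}\ \sum_{t=1}^T r(\pi(z_t),a_t^{-i},z_t)-\sum_{t=1}^T r(x_t),
$$
and $\pi^\star$ denotes a maximizer. Contexts and opponents may depend arbitrarily on the past.

**Regularity assumptions.** The function $r$ belongs to the reproducing kernel Hilbert space (RKHS) $\mathcal H_k$ of a positive-semidefinite kernel $k:\mathcal D\times\mathcal D\to[-1,1]$, with $\|r\|_k\le B$. The Lipschitz conditions of [1] are
$$
\|\pi^\star(z)-\pi^\star(z')\|_1\le L_p\|z-z'\|_1,\qquad |r(a,a^{-i},z)-r(a',a^{-i},z)|\le L_r\|a-a'\|_1 .
$$
We put $L=L_rL_p$.

**Feedback model.** After round $t$ the player observes $a_t^{-i}$ and $\tilde r_t=r(x_t)+\xi_t$. Given the past and $x_t$, the noise is $\sigma$-sub-Gaussian for some $\sigma>0$: the conditional expectation of $e^{u\xi_t}$ is at most $e^{u^2\sigma^2/2}$ for every real $u$. This includes the independent noise of [1].

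## 3 Algorithm and Guarantees

**RKHS regression.** Fix $\lambda\ge1$ and $\delta\in(0,1)$. With $\mathbf K_t=[k(x_s,x_{s'})]_{s,s'\le t}$, $\mathbf k_t(x)=[k(x_s,x)]_{s\le t}$ and $\mathbf y_t=[\tilde r_s]_{s\le t}$, let
$$
\mu_t(x)=\mathbf k_t(x)^\top(\mathbf K_t+\lambda\mathbf I)^{-1}\mathbf y_t,\qquad
\sigma_t^2(x)=k(x,x)-\mathbf k_t(x)^\top(\mathbf K_t+\lambda\mathbf I)^{-1}\mathbf k_t(x). \tag{1}
$$
Here $\mu_0=0$ and $\sigma_0^2(x)=k(x,x)$. The *maximum information gain* $\gamma_t$ is the supremum of $\frac12\log\det(\mathbf I+\mathbf K_t/\lambda)$ over all sequences of $t$ points, and $\gamma_0=0$. The optimistic estimate for round $t$ is
$$
\mathrm{ucb}_t=\min\{1,\ \mu_{t-1}+\beta_t\sigma_{t-1}\},\qquad
\beta_t=B+\sigma\lambda^{-1/2}\sqrt{2(\gamma_{t-1}+\log(2/\delta))}. \tag{2}
$$
This is the indexing of [6, 7], and the one that the martingale step in [1] requires. The displayed definition in [1] has $\mu_t,\sigma_t$ instead. Appendix A.4 shows that our guarantees hold unchanged for that version too.

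**Algorithm 1** (c.GP-MW with Strategy 2 of [1]). Fix a radius $\epsilon>0$ and start with $\mathcal C=\emptyset$. For $t=1,\dots,T$:

1. Observe $z_t$. If no point of $\mathcal C$ is within $\ell_1$-distance $\epsilon$ of it, add $z_t$ to $\mathcal C$. Let $z_t'$ be a point of $\mathcal C$ nearest to $z_t$.
2. Set $\eta_t=2\sqrt{\log K/|\{\tau\le t:z'_\tau=z'_t\}|}$ and draw $a_t$ from
$$
p_t[a]\ \propto\ \exp\Big(\eta_t\sum_{\tau<t:\ z'_\tau=z'_t}\mathrm{ucb}_\tau(a,a_\tau^{-i},z_\tau)\Big).
$$
3. Observe $\tilde r_t$ and $a_t^{-i}$, and update (1).

Below, $\mathcal C$ is the final set of centers. The *cell* of $z\in\mathcal C$ is the set of rounds $t$ with $z'_t=z$.

### 3.1 Finitely many contexts

If $\mathcal Z$ is finite and $\epsilon$ is small enough, every observed context has its own cell. Our proof then gives the finite-context bound of [1] without any Lipschitz condition: with probability at least $1-\delta$,
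$$
R_c(T)\le\sqrt{T|\mathcal Z|\log K}+E_T,\qquad\text{where}\quad E_T:=\sqrt{0.5\,T\log(2/\delta)}+4\beta_T\sqrt{\gamma_T\lambda T}.
$$

### 3.2 Sharing information between nearby contexts

For general $\mathcal Z$, the radius trades the number of cells against the loss from using one action per cell.

**Theorem 1.** *Under the assumptions of Section 2, for any $\epsilon>0$, Algorithm 1 satisfies $|\mathcal C|\le\lceil c/\epsilon\rceil^c$ and, with probability at least $1-\delta$,*
$$
R_c(T)\le\big(LT\epsilon+\sqrt{T|\mathcal C|}\big)\sqrt{\log K}+E_T. \tag{3}
$$
*For $\epsilon=L^{-\frac2{c+2}}T^{-\frac1{c+2}}$ this reads*
$$
R_c(T)\le A\,L^{\frac c{c+2}}\,T^{\frac{c+1}{c+2}}\sqrt{\log K}+\sqrt{0.5\,T\log(2/\delta)}+4\beta_T\sqrt{\gamma_T\lambda T}, \tag{4}
$$
*with $A=1+\sqrt{|\mathcal C|\epsilon^c}\le1+(c+\epsilon)^{c/2}$.*

Theorem 1 of [1] is (4) with $A=2$. Its proof uses the count $|\mathcal C|\le\epsilon^{-c}$, and whenever that count holds, our theorem gives exactly the published inequality. In all cases it gives the published dependence on $T$ and $K$ for fixed $c$ and $L$.

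### 3.3 The number of cells matters

An $\ell_1$-separated subset of the cube can have far more than $\epsilon^{-c}$ points. This invalidates the published constant itself, so no proof can recover it in general.

**Proposition 2.** *For every constant $A>0$ there is a game satisfying the assumptions of Section 2, with $K=2$ and $L_r=L_p=B=\sigma=\lambda=1$, in which (4) with this $A$ and $\delta=1/2$ fails with probability above $0.99$. For $A=2$, dimension $c=17$ suffices.*

## 4 Conclusions

We have derived the regret bound of c.GP-MW from one orthogonalization, one MW potential and two scalar supermartingales, and have corrected its dependence on the context dimension. The results of [1] on equilibria and welfare take the regret as an input, so they can be combined with Theorem 1 as they stand. We have not treated the separate pseudo-regret bound of [1] for i.i.d. contexts.

## Broader Impact

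This work is theoretical. Proposition 2 may be useful to those who rely on the numerical value of the guarantee when contexts have many coordinates.

## References

[1] P. G. Sessa, I. Bogunovic, A. Krause, M. Kamgarpour. Contextual games: Multi-agent learning with side information. NeurIPS, 2020. arXiv:2107.06327.

[2] Y. Abbasi-Yadkori. *Online Learning for Linearly Parametrized Control Problems*. PhD thesis, University of Alberta, 2012.

[3] N. Srinivas, A. Krause, S. Kakade, M. Seeger. Gaussian process optimization in the bandit setting: No regret and experimental design. ICML, 2010.

[4] J. Mourtada, S. Gaïffas. On the optimality of the Hedge algorithm in the stochastic regime. JMLR, 2019.

[5] E. Hazan, N. Megiddo. Online learning with prior knowledge. COLT, 2007.

[6] P. G. Sessa, I. Bogunovic, M. Kamgarpour, A. Krause. No-regret learning in unknown games with correlated payoffs. NeurIPS, 2019.

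[7] A. M. Maddux, M. Kamgarpour. Multi-agent learning in contextual games under unknown constraints. AISTATS, 2024.

[8] A. Chernov, F. Zhdanov. Prediction with expert advice under discounted loss. ALT, 2010.

[9] S. R. Chowdhury, A. Gopalan. On kernelized multi-armed bandits. ICML, 2017.

[10] J. Whitehouse, Z. S. Wu, A. Ramdas. On the sublinear regret of GP-UCB. NeurIPS, 2023.

[11] H. Flynn, D. Reeb. Tighter confidence bounds for sequential kernel regression. AISTATS, 2025.

[12] J. Kirschner, A. Krause, M. Meziu, M. Mutný. Confidence estimation via sequential likelihood mixing. arXiv:2502.14689, 2025.

[13] M. Golomb, H. F. Weinberger. Optimal approximation and error bounds. In *On Numerical Approximation*, 1959.

[14] A. Lahr et al. Optimal kernel regression bounds under energy-bounded noise. arXiv:2505.22235, 2025.

[15] F. Zhdanov, Y. Kalnishkan. An identity for kernel ridge regression. arXiv:1112.1390, 2011.

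[16] J. Ville. *Étude critique de la notion de collectif*. Gauthier-Villars, 1939.

[17] W. Hoeffding. Probability inequalities for sums of bounded random variables. JASA, 1963.

---

# Supplementary Material

## A Supplementary Material for Section 3

We use two textbook facts.

- **Ville's inequality** [16]. If $D_1,\dots,D_T$ are adapted to a filtration $(\mathcal F_t)$ and $\mathbb E[e^{D_t}\mid\mathcal F_{t-1}]\le1$, then for $\alpha\in(0,1)$, with probability at least $1-\alpha$, $\sum_{s\le t}D_s\le\log(1/\alpha)$ for all $t\le T$. We take $\mathcal F_t$ to be the history through round $t$.
- **Hoeffding's lemma** [17]. If $X\in[0,1]$, then $\log\mathbb E e^{\nu X}\le\nu\,\mathbb EX+\nu^2/8$ for every real $\nu$.

### A.1 Two lemmas

The first lemma contains everything we need about regression. Put $w_t=\sigma_{t-1}^2(x_t)/\lambda\in[0,1]$.

**Lemma 3.** *(a) For any sequence of points, $\det(\mathbf I+\mathbf K_t/\lambda)=\prod_{s\le t}(1+w_s)$.*

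*(b) For $\alpha\in(0,1)$, with probability at least $1-\alpha$, for all $0\le t\le T$ and $x\in\mathcal D$,*
$$
|r(x)-\mu_t(x)|\le\sigma_t(x)\sqrt{B^2+\tfrac{2\sigma^2}{\lambda}\big(\gamma_t+\log\tfrac1\alpha\big)} .
$$

*Proof.* Fix $t$ and an outcome of the game. In $\mathcal H_k\oplus\mathbb R^t$, with $e_s$ the standard basis of $\mathbb R^t$, define
$$
\theta=\big(r,\ \lambda^{-1/2}(\xi_1,\dots,\xi_t)\big),\qquad \phi_x=\big(k(x,\cdot),\,0\big),\qquad v_s=\big(k(x_s,\cdot),\ \sqrt\lambda\,e_s\big).
$$
Then $\langle\theta,\phi_x\rangle=r(x)$, $\langle\theta,v_s\rangle=\tilde r_s$ and $\langle v_s,\phi_x\rangle=k(x_s,x)$. The Gram matrix of $v_1,\dots,v_s$ is $\mathbf K_s+\lambda\mathbf I$.

Let $Q_s$ be the projection onto the orthogonal complement of $v_1,\dots,v_s$. The normal equations give $Q_s\phi_x=\phi_x-\sum_{j\le s}[(\mathbf K_s+\lambda\mathbf I)^{-1}\mathbf k_s(x)]_j\,v_j$. Thus (1) says
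$$
\langle\theta,Q_s\phi_x\rangle=r(x)-\mu_s(x),\qquad\|Q_s\phi_x\|=\sigma_s(x). \tag{5}
$$

Now orthogonalize the $v_s$. Since $(0,e_s)$ is orthogonal to $\phi_{x_s},v_1,\dots,v_{s-1}$, the Gram–Schmidt vectors are the orthogonal sums $\bar v_s=Q_{s-1}\phi_{x_s}+(0,\sqrt\lambda\,e_s)$. By (5), with $d_s=r(x_s)-\mu_{s-1}(x_s)$,
$$
\|\bar v_s\|^2=\lambda(1+w_s),\qquad\langle\theta,\bar v_s\rangle=d_s+\xi_s .
$$
The Gram determinant is $\prod_s\|\bar v_s\|^2$, which proves (a).

By (5) and Cauchy–Schwarz, $|r(x)-\mu_t(x)|=|\langle Q_t\theta,Q_t\phi_x\rangle|\le\sigma_t(x)\|Q_t\theta\|$. By Pythagoras and (a),
$$
\|Q_t\theta\|^2=\|r\|_k^2+\frac1\lambda\sum_{s\le t}\Big(\xi_s^2-\frac{(\xi_s+d_s)^2}{1+w_s}\Big)\le B^2+\frac{2\sigma^2}\lambda\Big(\gamma_t+\sum_{s\le t}D_s\Big),
$$
where
$$
D_s=\frac1{2\sigma^2}\Big(\xi_s^2-\frac{(\xi_s+d_s)^2}{1+w_s}\Big)-\frac12\log(1+w_s).
$$

It remains to check the hypothesis of Ville's inequality. Condition on the past and on $x_s$, which fixes $d_s$ and $w_s$. The quantity $e^{D_s}$ is the density of $\mathcal N(-d_s,\sigma^2(1+w_s))$ divided by that of $\mathcal N(0,\sigma^2)$, evaluated at $\xi_s$. The first law is the average of $\mathcal N(U,\sigma^2)$ over an auxiliary scalar $U\sim\mathcal N(-d_s,\sigma^2w_s)$, so
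$$
e^{D_s}=\mathbb E_U\exp\Big(\frac{U\xi_s}{\sigma^2}-\frac{U^2}{2\sigma^2}\Big).
$$
For each value of $U$, sub-Gaussianity bounds the expectation of the integrand over $\xi_s$ by $1$. Hence $\mathbb E[e^{D_s}\mid\mathcal F_{s-1}]\le1$, and Ville's inequality gives (b). ∎

Part (a) also shows that $\gamma_{t-1}\le\gamma_t\le\gamma_{t-1}+\frac12\log2$. In particular, $\beta_t$ is nondecreasing.

The second lemma is the standard MW bound [4, 8].

**Lemma 4.** *Let $K\ge2$, $g_1,\dots,g_n\in[0,1]^K$, $G_j=g_1+\dots+g_j$ and $\nu_j=2\sqrt{\log K/j}$. If $q_j[a]\propto e^{\nu_jG_{j-1}(a)}$, then $\max_aG_n(a)\le\sum_j\langle q_j,g_j\rangle+\sqrt{n\log K}$.*

*Proof.* Let $\Phi_j(G)=\nu_j^{-1}\log\big(\frac1K\sum_ae^{\nu_jG(a)}\big)$. Since $\nu_j$ decreases, Jensen's inequality gives $\Phi_j\le\Phi_{j-1}$. Hoeffding's lemma gives
$$
\Phi_j(G_j)-\Phi_j(G_{j-1})=\nu_j^{-1}\log\sum_aq_j[a]e^{\nu_jg_j(a)}\le\langle q_j,g_j\rangle+\nu_j/8 .
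$$
Summing from $\Phi_1(0)=0$,
$$
\max_aG_n(a)-\frac{\log K}{\nu_n}\le\Phi_n(G_n)\le\sum_j\langle q_j,g_j\rangle+\sum_j\frac{\nu_j}8 .
$$
Each of $\log K/\nu_n$ and $\sum_j\nu_j/8$ is at most $\frac12\sqrt{n\log K}$. ∎

### A.2 Proof of Theorem 1

Cut $[0,1]^c$ into $\lceil c/\epsilon\rceil^c$ equal cubes, each of $\ell_1$-diameter at most $\epsilon$. Distinct centers are more than $\epsilon$ apart, so each cube contains at most one. This bounds $|\mathcal C|$. Since (4) is (3) with $\epsilon$ substituted, it remains to prove (3). We assume $K\ge2$, as otherwise the regret is zero.

Write $r_t(a)$ and $u_t(a)$ for the values of $r$ and $\mathrm{ucb}_t$ at $(a,a_t^{-i},z_t)$, and let
$$
h_t(a)=\min\{1,\ r_t(a)+2\beta_t\sigma_{t-1}(a,a_t^{-i},z_t)\}.
$$
By Lemma 3(b) with $\alpha=\delta/2$, with probability at least $1-\delta/2$,
$$
0\le r_t\le u_t\le h_t\le1\qquad\text{for all }t\le T. \tag{6}
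$$

The vector $h_t$ always lies in $[0,1]^K$, and it is determined by the past, $z_t$ and $a_t^{-i}$. Given these, $a_t$ has law $p_t$. By Hoeffding's lemma, Ville's inequality therefore applies to the increments $\nu(\langle p_t,h_t\rangle-h_t(a_t))-\nu^2/8$. Taking $\nu=\sqrt{8\log(2/\delta)/T}$ gives, with probability at least $1-\delta/2$,
$$
\sum_t\langle p_t,h_t\rangle\le\sum_th_t(a_t)+\sqrt{0.5\,T\log(2/\delta)}. \tag{7}
$$

The rest is deterministic. Assume (6) and (7). Since $w\le\log(1+w)/\log2$ on $[0,1]$, Lemma 3(a) gives $\sum_tw_t\le2\gamma_T/\log2$. By Cauchy–Schwarz,
$$
\sum_t\big(h_t(a_t)-r_t(a_t)\big)\le2\beta_T\sum_t\sqrt{\lambda w_t}\le3.4\,\beta_T\sqrt{\gamma_T\lambda T}. \tag{8}
$$

Within each cell, $p_t$ follows the rule of Lemma 4 with gains $u_t$. The cell sizes $n_z$ satisfy $\sum_z\sqrt{n_z}\le\sqrt{T|\mathcal C|}$. So for every sequence of actions $b_t$ that is constant on cells, (6), Lemma 4, (7) and (8) give
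$$
\sum_tr_t(b_t)\le\sum_tu_t(b_t)\le\sum_t\langle p_t,h_t\rangle+\sqrt{T|\mathcal C|\log K}\le\sum_tr_t(a_t)+\sqrt{T|\mathcal C|\log K}+E_T. \tag{9}
$$
In the setting of Section 3.1, taking $b_t=\pi^\star(z_t)$ proves the bound stated there.

For (3), it suffices to choose $b_t$ with $\sum_t\big(r_t(\pi^\star(z_t))-r_t(b_t)\big)\le LT\epsilon\sqrt{\log K}$.

- If $K\ge3$, take $b_t=\pi^\star(z'_t)$. Each term is at most $L\|z_t-z'_t\|_1\le L\epsilon$, and $\log K\ge1$.
- If $K=2$, take the action that $\pi^\star$ uses most often in the cell. If $\pi^\star$ uses both actions there, one differs from its action at the center, so the two are within $L_p\epsilon$ of each other. Thus at most half the terms are nonzero, each is at most $L\epsilon$, and $\frac12\le\sqrt{\log2}$. ∎

### A.3 Proof of Proposition 2

Fix an integer $m\ge2A$. Choose $c$ so large that $T:=2(m+1)^{c-1}$ exceeds both $m^{c+2}$ and $10^{11}$. For $A=2$, the values $m=4$ and $c=17$ work. Let
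$$
\mathcal Z=\{0,1\}\times\{0,\tfrac1m,\dots,1\}^{c-1},\qquad\mathcal A^i=\{0,1\},\qquad r(a,a^{-i},z)=1-|a-z[1]|,
$$
with kernel $k(x,x')=r(x)r(x')$ and zero noise. Nature shows each of the $T$ contexts once. Then $\|r\|_k=1$, $\pi^\star(z)=z[1]$ and $L_r=L_p=1$. The kernel has rank one, so $\gamma_T=\frac12\log(1+T)$.

The prescribed radius is $\epsilon=T^{-1/(c+2)}<1/m$. Every context therefore opens a new cell, and every action is drawn uniformly. Hence $R_c(T)$ is $\mathrm{Binomial}(T,\frac12)$. By Chebyshev's inequality, it exceeds $0.42\,T$ with probability at least $1-40/T$.

On the other hand, the first term of (4) is $AT\epsilon\sqrt{\log2}<0.417\,T$. For $T\ge10^{11}$, the other two terms sum to at most
$$
\sqrt{T\log 2}+4\Big(1+\sqrt{\log(16(1+T))}\Big)\sqrt{\tfrac12T\log(1+T)}<0.001\,T. \qquad ∎
$$

### A.4 The alternative indexing of the estimates

Suppose that (2) is replaced by $\mathrm{ucb}_t=\min\{1,\mu_t+\beta_t\sigma_t\}$, with the same $\beta_t$. Only the split of the failure probability has to change.

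Let $\kappa^2=\sup_xk(x,x)$, and assume $\kappa>0$, as otherwise $r=0$. Repeating a single point $T$ times and using concavity gives
$$
\lambda\gamma_T\ge\tfrac\lambda2\log(1+T\kappa^2/\lambda)\ge\tfrac12\kappa^2\log(1+T).
$$
If $T\le6$, then $R_c(T)\le TB\kappa\le4\beta_T\sqrt{\gamma_T\lambda T}$, and we are done. Otherwise $\kappa\le\sqrt{\gamma_T\lambda}$.

Apply Lemma 3(b) with $\alpha=\delta/\sqrt2$. We have $\gamma_t\le\gamma_{t-1}+\log\sqrt2$, and $\sigma_t\le\sigma_{t-1}$ by (5). So (6) holds with probability at least $1-\delta/\sqrt2$, for the same $h_t$ as before.

Next, $h_t\le\rho:=\min\{1,3\beta_T\kappa\}$. Apply the argument for (7) to $h_t/\rho$, with the remaining failure probability $(1-1/\sqrt2)\delta$. The deviation term becomes
$$
\rho\sqrt{0.5\,T\log\tfrac{2+\sqrt2}{\delta}}\le\sqrt{0.5\,T\log\tfrac2\delta}+0.2\,\rho\sqrt T\le\sqrt{0.5\,T\log\tfrac2\delta}+0.6\,\beta_T\sqrt{\gamma_T\lambda T}.
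$$
The first inequality holds because the difference of the two square roots is largest at $\delta=1$, where it is below $0.2\sqrt T$. The extra $0.6$ and the $3.4$ in (8) sum to $4$, so (9) and Theorem 1 follow as before. The proof of Proposition 2 does not depend on the indexing. ∎
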